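\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,esint}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ch}{\mathcal H^{n-1}}
\newcommand{\cl}{\mathcal L^n}
\newcommand{\cw}{\mathcal W}
\newcommand{\cR}{\mathcal R}
\newcommand{\dist}{\operatorname{dist}}
\let\al=\alpha \let\ka=\kappa \let\pa=\partial \let\na=\nabla
\let\e=\varepsilon \let\G=\Gamma

\begin{document}
\title[Measure of the free interface]{Sharp measure estimates for the free interface of entire vector minimizers in phase transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u:\R^n\to\R^m$ be a bounded entire minimizer of the Allen--Cahn energy for a continuous potential $W$ that vanishes to order $\al_i\in(0,2)$ at finitely many wells $a_i$, and let $I_0=\{W(u)>0\}$. If $W$ has a homogeneous leading term at each well, we prove
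\[
\ch(\pa I_0\cap B_r(x_0))\le Cr^{n-1}\qquad\text{for all }x_0\in\R^n,\ r>0 .
\]
Alikakos, Geng and Zarnescu had obtained this for the reduced boundary when $\al_i=1$. For isotropic wells whose surface tensions satisfy the strict triangle inequality, we find the leading term at infinity: the free boundary has twice the area of the limit interface. Finally, the bound fails if $W$ is only comparable to $|u-a_i|^\al$. In that case $\pa I_0$ can have dimension larger than $n-1$.
\end{abstract}
\maketitle

\section{Introduction and statement of the main results}

This paper concerns entire solutions of the Allen--Cahn system
\[
\Delta u=W_u(u),\qquad u:\R^n\to\R^m,\quad n\ge2,
\]
for potentials that grow faster than quadratically out of their wells. The associated energy is
\[
J_D(u)=\int_D\Big(\frac12|\na u|^2+W(u)\Big)dx .
\]
An \emph{entire minimizer} is a map $u\in W^{1,2}_{loc}\cap L^\infty(\R^n,\R^m)$ such that $J_D(u)\le J_D(u+v)$ for every bounded Lipschitz domain $D$ and every $v\in W^{1,2}_0\cap L^\infty(D,\R^m)$. Our hypotheses involve no derivatives of $W$.
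\begin{enumerate}
\item[H1.] $W:\R^m\to[0,\infty)$ is continuous and $\{W=0\}=A=\{a_1,\dots,a_N\}$, $N\ge2$. There are $\al_i\in(0,2)$, $\Lambda\ge1$ and $0<\rho_0<\frac13\min_{i\ne j}|a_i-a_j|$ such that
\[
\Lambda^{-1}|v|^{\al_i}\le W(a_i+v)\le\Lambda|v|^{\al_i}\qquad\text{for }|v|\le\rho_0 .
\]
\item[H2.] There are $\tau\in(0,1]$ and continuous functions $W_i$, positively homogeneous of degree $\al_i$, such that
\[
W(a_i+v)=W_i(v)+O(|v|^{\al_i+\tau})\qquad\text{as }v\to0 .
\]
\end{enumerate}
For such potentials the wells are attained on open sets \cite{AGaZ,CC}. We write
\[
Z_i=\{u=a_i\},\qquad I_0=\{u\notin A\},
\]
and call $I_0$ the \emph{diffuse interface} and $\pa I_0$ the \emph{free boundary}.

Alikakos, Geng and Zarnescu \cite{AGZ} considered $W(u)=|u-a_i|^\al g_i(u)$ near $a_i$, with $g_i$ positive and of class $C^2$. For nonconstant $u$ and large $r$ they proved $\cl(I_0\cap B_r)\le Cr^{n-1}$ and $\ch(\pa^*I_0\cap B_r)\ge cr^{n-1}$, where $\pa^*$ is the reduced boundary. They proved the matching upper bound for $\pa^*I_0$ when $\al=1$, and left the other exponents open. Our first theorem settles this question.

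\begin{theorem}\label{main}
Assume H1, H2, and let $u$ be an entire minimizer with $|u|\le M$. There are positive constants $c,C,R_1$, depending only on $n,W,M$, such that for all $x_0\in\R^n$ and $0<\e\le r$,
\begin{align}
&\cl(I_0\cap B_r(x_0))\le Cr^{n-1},\label{vol}\\
&\ch(\pa^*I_0\cap B_r(x_0))\ge cr^{n-1}\quad\text{if }x_0\in\overline{I_0},\ r\ge R_1,\label{low}\\
&\ch(\pa I_0\cap B_r(x_0))\le Cr^{n-1},\label{up}\\
&\cl(\{x\in B_r(x_0):\dist(x,\pa I_0)<\e\})\le C\e r^{n-1}.\label{mink}
\end{align}
Moreover, $\pa I_0$ is $(n-1)$-rectifiable.
\end{theorem}

The new estimates are \eqref{up} and \eqref{mink}. They apply to the whole topological boundary, including cusps and points where $u$ crosses a well with nonzero gradient.

We next replace the constants by the exact leading term. Define the surface tensions
\[
\sigma_{ij}=\inf\Big\{\int_0^\ell\Big(\frac12|\gamma'|^2+W(\gamma)\Big)dt:\ \ell\ge0,\ \gamma(0)=a_i,\ \gamma(\ell)=a_j\Big\}.
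\]
A path that attains this infimum and avoids $A$ on $(0,\ell)$ is a \emph{minimal connection} of \emph{width} $\ell$. We extend paths by constants to all of $\R$. Consider the following hypothesis.
\begin{enumerate}
\item[H3.] $W_i(v)=w_i|v|^{\al_i}$ for constants $w_i>0$, and $\sigma_{ij}<\sigma_{ik}+\sigma_{kj}$ whenever $i,j,k$ are distinct.
\end{enumerate}
The potentials of \cite{AGZ} satisfy the first condition, and the second is void for $N=2$.

\begin{theorem}\label{asym}
Assume H1--H3 and let $u$ be an entire minimizer. Every sequence $r_k\to\infty$ has a subsequence along which the sets $Z_i/r_k$ converge in $L^1_{loc}$ to a partition $(E_1,\dots,E_N)$ of $\R^n$ into sets of locally finite perimeter. Put $\Sigma_{ij}=\pa^*E_i\cap\pa^*E_j$. Along this subsequence, in the sense of Radon measures,
\[
\lim_k\ch\llcorner(\pa I_0/r_k)=\lim_k\ch\llcorner(\pa^*I_0/r_k)=2\sum_{i<j}\ch\llcorner\Sigma_{ij}.
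\]
If, for each $i<j$, all minimal connections from $a_i$ to $a_j$ have the same width $\ell_{ij}$, then also $r_k\,\cl\llcorner(I_0/r_k)\to\sum_{i<j}\ell_{ij}\ch\llcorner\Sigma_{ij}$.
\end{theorem}

For two wells no subsequence is needed.

\begin{corollary}\label{two}
Assume H1--H3 with $N=2$, and let $u$ be a nonconstant entire minimizer. Then
\[
\lim_{r\to\infty}\frac{\ch(\pa I_0\cap B_r)}{\omega_{n-1}r^{n-1}}=\lim_{r\to\infty}\frac{\ch(\pa^*I_0\cap B_r)}{\omega_{n-1}r^{n-1}}=2\vartheta,
\]
where $\vartheta\ge1$ is the density at the vertex of an area-minimizing hypercone in $\R^n$. In particular the limit equals $2$ if $n\le7$.
\end{corollary}

\begin{remark}
The strict triangle inequality is needed in Theorem \ref{asym}. Suppose that $\sigma_{ij}=\sigma_{ik}+\sigma_{kj}$ and that both terms on the right are attained. Join the two paths with a pause at $a_k$. This gives a one-dimensional entire minimizer with at least four free boundary hyperplanes and only one limit interface.
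\end{remark}

The bound \eqref{vol} and the coexistence of two phases, which gives \eqref{low}, use only H1. One might expect the same of \eqref{up}. Our last result shows that this is false.

\begin{theorem}\label{fractal}
There is an integer $m$ with the following property. For every $\al\in(0,2)$ there is a two-well potential $W$ on $\R^m$, smooth outside $A$ and satisfying H1 with $\al_1=\al_2=\al$, which has in every dimension $n\ge2$ an entire minimizer with
\[
\dim_{\mathcal H}(\pa I_0\cap B_1)>n-1 .
\]
For this minimizer $I_0$ does not have locally finite perimeter.
\end{theorem}

We do not know the least possible $m$ in Theorem \ref{fractal}, nor whether Theorem \ref{asym} holds for anisotropic $W_i$.

Near a well, our problem is a vector version of the Alt--Phillips problem \cite{AP}. For nonnegative scalar minimizers, Phillips \cite{Ph} proved that the free boundary has locally finite $\ch$ measure. For sign-changing scalar minimizers with $\al<1$, Alamri and Urbano \cite{AU} recently proved finiteness of the $(n-1+\frac{\al}{2-\al})$-dimensional measure of the degenerate part of the free boundary. Our local estimate, Proposition \ref{count}, uses minimality only in a ball, and so it lowers this exponent to $n-1$. For systems with potential $|u|^\al$, the regular part of the free boundary is studied in \cite{ASUW,FSW,DJS}. The sharp-interface limit of the energy is due to Baldo \cite{Ba}. Theorem \ref{asym} identifies the limit of the free boundary measure, which is not controlled by that convergence.

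The upper bound in \cite{AGZ} is obtained by differentiating the equation. We use instead a monotonicity formula of Weiss type \cite{We} and the Reifenberg theorems and energy-drop covering of Naber and Valtorta \cite{NV}. That method was brought to Bernoulli problems by Edelen and Engelstein \cite{EE}; see \cite{DYY} for a recent vector case. The additional difficulty here is that the Weiss energy is not bounded below on $\pa I_0$. At the scales where it is very negative, $u$ is almost harmonic, and we use a covering of nodal sets in the spirit of Hardt and Simon \cite{HS}. The two regimes may alternate, so we treat them in a single induction.

Section \ref{s2} contains the regularity and non-degeneracy estimates, and Section \ref{s3} the volume and density estimates. In Section \ref{s4} we prove the monotonicity formula and describe the blow-up limits. Theorem \ref{main} is proved in Section \ref{s5}, Theorem \ref{asym} and Corollary \ref{two} in Section \ref{s6}, and Theorem \ref{fractal} in Section \ref{s7}. In Sections \ref{s3}--\ref{s6}, all entire minimizers are bounded by $M$, and constants depend only on $n,W,M$ unless stated otherwise.

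\section{Regularity and non-degeneracy of minimizers}\label{s2}

Let $V\ge0$ be continuous. A bounded $W^{1,2}$ map is a \emph{$V$-minimizer} in a ball if it minimizes $\int\frac12|\na v|^2+V(v)$ among bounded maps with the same trace. We use the standard iteration and absorption lemmas of \cite[Chapters III and V]{Gi}.

\begin{lemma}\label{harm}
Let $v$ be a $V$-minimizer in $B_1$, and suppose $V(\xi)\le b^2$ for $|\xi|\le\sup|v|$. Let $h$ be the harmonic map with the same trace. Then $\|v-h\|_{C^{1/2}(B_{3/4})}\le C(n)b$, and
\[
\int_{B_\rho(y)}|\na(v-h)|^2\le C(n)b^2\rho^{n-1}\qquad(y\in B_{3/4},\ \rho\le1/4).
\]
\end{lemma}

\begin{proof}
If $h'$ is the harmonic replacement of $v$ in $B_\rho(y)\subset B_1$, then $|h'|\le\sup|v|$, and minimality gives $\int_{B_\rho(y)}|\na(v-h')|^2\le Cb^2\rho^n$. Hence $f=v-h$ satisfies $\int_{B_1}|\na f|^2\le Cb^2$ and, for $\rho'<\rho$,
\[
\int_{B_{\rho'}(y)}|\na f|^2\le C(\rho'/\rho)^n\int_{B_\rho(y)}|\na f|^2+Cb^2\rho^n .
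\]
Iteration gives the integral bound. Morrey's lemma and Poincar\'e's inequality give the H\"older bound.
\end{proof}

\begin{lemma}\label{comp}
Let $v_k$ be uniformly bounded $V_k$-minimizers in a ball, with $V_k\to V$ locally uniformly. A subsequence converges locally uniformly and strongly in $W^{1,2}_{loc}$ to a map $v$ that is a $V$-minimizer in smaller balls.
\end{lemma}

\begin{proof}
Lemma \ref{harm} gives locally uniform and weak convergence. Let $0\le\zeta\le1$ be a cutoff function, and let $w$ be a bounded $W^{1,2}_{loc}$ map equal to $v$ outside $\{\zeta=1\}$. Comparing $v_k$ with $\zeta w+(1-\zeta)v_k$ and using the convexity of $|\cdot|^2$, we get
\[
\limsup_k\int\frac\zeta2|\na v_k|^2\le\int\zeta\Big(\frac12|\na w|^2+V(w)-V(v)\Big).
\]
The choice $w=v$ gives strong convergence. General $w$ then gives minimality.
\end{proof}

Fix $\al\in(0,2)$ and put $\ka=2/(2-\al)$. Call a $V$-minimizer $v$ \emph{admissible} if $\Lambda^{-1}|\xi|^\al\le V(\xi)\le\Lambda|\xi|^\al$ for $|\xi|\le\sup|v|$. This property is preserved by the rescaling $v_{x,r}(y)=r^{-\ka}v(x+ry)$. By H1, $u-a_i$ is admissible, with $\al=\al_i$, in every ball where $|u-a_i|\le\rho_0$.

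\begin{lemma}\label{nondeg}
Let $v$ be admissible in $B_1$. With constants depending on $n,\al,\Lambda$:
\begin{enumerate}
\item[(a)] $\|v\|_{C^{1/2}(B_s)}\le C_s(1+\|v\|_{L^2(B_1)})$ for $s<1$;
\item[(b)] if $\int_{B_1}|v|^2\le c$ or $\int_{\pa B_1}|v|^2\le c$, then $v\equiv0$ in $B_{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $S_t=\sup_{B_t}|v|$. Lemma \ref{harm}, applied in balls of radius $t-s$, gives
\[
S_s\le C(t-s)^{-n/2}\|v\|_{L^2}+CS_t^{\al/2}\le\tfrac12S_t+C(t-s)^{-n/2}\|v\|_{L^2}+C .
\]
Absorption bounds $S_s$, and Lemma \ref{harm} then bounds the H\"older norm.

(b) Suppose first that $\sup_{B_1}|v|\le\epsilon\le1$. Comparison with $(1-\zeta)v$ and hole filling give, for $s<t\le1$,
\[
\int_{B_s}|v|^\al\le\frac C{(t-s)^2}\int_{B_t}|v|^2\le\frac{C\epsilon^{2-\al}}{(t-s)^2}\int_{B_t}|v|^\al .
\]
Applying this $k$ times, $\int_{B_{1/2}}|v|^\al\le C_k\epsilon^{k(2-\al)}$. By (a), $(\sup_{B_{1/4}}|v|)^{\al+2n}\le C\int_{B_{1/2}}|v|^\al$. Fixing $k$ large, we get $\sup_{B_{1/4}}|v|\le C\epsilon^2$. For small $\epsilon$ this yields $\sup_{B_1}|v_{0,1/4}|\le\epsilon$, and by iteration $v(0)=0$.

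If $\|v\|_{L^2(B_1)}$ is small, then $\sup_{B_{3/4}}|v|$ is small by (a), and the above applies in $B_{1/4}(y)$ for every $y\in B_{1/2}$. Finally, if $H=\int_{\pa B_1}|v|^2$, the harmonic replacement $h$ satisfies $\int|h|^2\le H$ and $\int|\na(v-h)|^2\le CH^{\al/2}$. So $\|v\|_{L^2(B_1)}$ is small when $H$ is.
\end{proof}

\section{Estimate of $\cl(I_0)$ and coexistence of two phases}\label{s3}

This section uses only H1. For smoother potentials its results are in \cite{AF,AGZ}, and the density argument goes back to \cite{CC}. By Lemma \ref{harm}, $u$ is uniformly $C^{1/2}$. The sets $Z_i$ are therefore at positive distance from each other, and
\[
\pa I_0=\bigcup_i\pa Z_i .
\]

\begin{proposition}\label{basic}
There are $c,C,R_0,R_1>0$ such that:
\begin{enumerate}
\item[(a)] $J_{B_r(x)}(u)\le Cr^{n-1}$ for all $x$ and $r$;
\item[(b)] $J_{B_{R_0}(x)}(u)\ge c$ for $x\in\overline{I_0}$;
\item[(c)] for $x\in\overline{I_0}$ and $r\ge R_1$, at least two of the sets $Z_i\cap B_r(x)$ have volume at least $cr^n$.
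\end{enumerate}
\end{proposition}

\begin{proof}
For bounded $r$, (a) follows from Lemma \ref{harm}. For large $r$, cut $u$ off to $a_1$ across a shell of unit width.

If $\dist(u,A)\le\rho_0$ in $B_R(x)$ and $R$ is large, Lemma \ref{nondeg}(b) shows that $u$ equals a well near $x$. So for $x\in\overline{I_0}$ the ball $B_R(x)$ contains a point where $\dist(u,A)>\rho_0$, and (b) follows by uniform continuity.

Divide $\R^n$ into closed unit cubes. By (b), for every set $D$,
\begin{equation}\label{cubes}
\#\{\text{cubes meeting }\overline{I_0}\cap D\}\le CJ_{D^+}(u),
\end{equation}
where $D^+$ is the $R_0$-neighborhood of $D$.

To prove (c), fix $i$, let $U$ be the union of the cubes on which $u\not\equiv a_i$, and set $f(r)=\cl(U\cap B_r(x))$. Cutting $u$ off to $a_i$ gives $J_{B_r(x)}(u)\le C(f(r+T)-f(r-T))$ for a fixed $T$. Consider the union of the cubes of $U$ that meet $B_r(x)$. Each of its boundary faces belongs to a cube of $U$ that either lies near $\pa B_r(x)$ or meets $I_0$. The isoperimetric inequality and \eqref{cubes} give, with a larger fixed $T$,
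\[
f(r)^{\frac{n-1}n}\le C(f(r+T)-f(r-T))\qquad(r\ge T).
\]
Since $f(T)\ge1$, induction along the radii $T,3T,5T,\dots$ gives $f(r)\ge cr^n$. By \eqref{cubes} and (a), only $Cr^{n-1}$ of these cubes meet $\overline{I_0}$. Thus $\bigcup_{j\ne i}Z_j$ has volume at least $cr^n$ in $B_r(x)$ for large $r$. Applying this to the phase $i$ of largest volume proves (c).
\end{proof}

Estimate \eqref{vol} follows from \eqref{cubes} and (a) for $r\ge1$, and it is trivial for $r\le1$.

\section{A Weiss-type monotonicity formula and blow-up limits}\label{s4}

We now assume H1 and H2 and fix one well. Translate it to $0$, and write $\al,\ka,W_0,Z$ for its exponents, leading term and contact set. Put $\G=\pa Z$. For $x\in\G$ and $r\le r_0$ we have $|u|\le Cr^{1/2}\le\rho_0$ in $B_r(x)$, so $u_{x,r}$ is admissible in $B_1$. For a map $v$ define
\begin{gather*}
G_v(z,t)=t^{2-n-2\ka}\int_{B_t(z)}\Big(\frac12|\na v|^2+W_0(v)\Big),\qquad H_v(z,t)=t^{1-n-2\ka}\int_{\pa B_t(z)}|v|^2,\\
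\cw_v=G_v-\frac\ka2H_v,\qquad \cR_zv(y)=(y-z)\cdot\na v(y)-\ka v(y).
\end{gather*}
We omit the subscript when $v=u$. By Lemma \ref{nondeg}(b),
\begin{equation}\label{Hlow}
H(x,r)\ge c\qquad(x\in\G,\ r\le r_0).
\end{equation}
There is no corresponding upper bound. The correction term in the next lemma allows for this.

\begin{lemma}\label{weiss}
There are $K,e_0$ such that, after decreasing $r_0$, the function
\[
\Theta(x,r)=\cw(x,r)+Kr^{\tau/2}\big(G(x,r)+H(x,r)+1\big)
\]
satisfies $-\frac\ka2H\le\cw\le\Theta\le e_0$ and
\begin{equation}\label{mono}
\Theta(x,t)-\Theta(x,s)\ge\frac14\int_{B_t(x)\setminus B_s(x)}\frac{|\cR_xu|^2}{|y-x|^{n+2\ka}}\,dy
\end{equation}
for $x\in\G$ and $0<s<t\le r_0$.
\end{lemma}

\begin{proof}
Let $v=u_{x,r}$, let $\bar v$ be the $\ka$-homogeneous extension of $v|_{\pa B_1}$, and put $Q=\int_{\pa B_1}|\cR_0v|^2$. Differentiation in $r$ gives, for a.e.\ $r$,
\[
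r\cw'=(n+2\ka-2)\big(G_{\bar v}(0,1)-G_v(0,1)\big)+\tfrac12Q,\qquad |rH'|\le2\sqrt{HQ}.
\]
By H2, the potential minimized by $v$ differs from $W_0$ by at most $Cr^{\tau/2}W_0$ on the ranges of $v$ and $\bar v$. Also $\int_{B_1}W_0(\bar v)\le C(H+1)$. Comparison with $\bar v$ therefore gives
\[
r\cw'\ge\tfrac12Q-C_1r^{\tau/2}(G+H+1).
\]
Put $\omega=Kr^{\tau/2}$, so that $\Theta=(1+\omega)\cw+\omega((1+\frac\ka2)H+1)$. If $\omega\le1$, then
\[
r\Theta'\ge\tfrac12Q+\Big(\frac{\tau K}2-2C_1\Big)r^{\tau/2}(G+H+1)-(2+\ka)\omega\sqrt{HQ}.
\]
Choose $K$ with $\tau K/2=2C_1+1$, and then $r_0$ so that $(2+\ka)^2\omega^2\le r^{\tau/2}$. Young's inequality gives $r\Theta'\ge Q/4$, which is \eqref{mono}. Finally, $\Theta(x,r_0)$ is bounded by Proposition \ref{basic}(a).
\end{proof}

In particular $\Theta(\cdot,0+)$ is defined and upper semicontinuous on $\G$, with values in $[-\infty,e_0]$.

\begin{lemma}\label{limits}
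Let $u_k$ be entire minimizers, $x_k\in\G(u_k)$ and $r_k\to0$. Put $v_k=(u_k)_{x_k,r_k}$ and $H_k=H_{u_k}(x_k,r_k)$. The following hold along a subsequence.
\begin{enumerate}
\item[(a)] If $H_k\to\infty$, then $w_k=v_k/\sqrt{H_k}$ converges locally uniformly in $B_1$ to a harmonic map $h\not\equiv0$. If $h(z_0)=0$ and $\na h(z_0)\ne0$, there is $\rho>0$ such that, for large $k$, the zeros of $w_k$ in $B_\rho(z_0)$ lie on a $1$-Lipschitz graph over a hyperplane.
\item[(b)] If $H_k$ is bounded, then $v_k$ converges locally uniformly and in $W^{1,2}_{loc}(B_1)$ to a local $W_0$-minimizer $v$. Let $y_k\in\G(u_k)$ and $(y_k-x_k)/r_k\to z\in B_1$. Then $z\in\pa\{v=0\}$, and $\Theta(y_k,tr_k)\to\cw_v(z,t)$ for $t<1-|z|$. If moreover
\begin{equation}\label{pinch}
\Theta(y_k,2r_k)-\Theta(y_k,\eta_kr_k)\to0\quad\text{for some }\eta_k\to0,
\end{equation}
then $\cR_zv=0$ in $B_1$.
\item[(c)] In case (b), suppose \eqref{pinch} holds for $n$ sequences with affinely independent limits. Let $\Pi$ be the hyperplane they span and $d$ the signed distance to $\Pi$. Then $v=b_+d_+^\ka+b_-d_-^\ka$ with $b_\pm\in\R^m$. In particular $\pa\{v=0\}\subset\Pi$, and $\cw_v(z,t)$ does not depend on $z\in\Pi$ or on $t$.
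\end{enumerate}
\end{lemma}

\begin{proof}
Since $G\le e_0+\frac\ka2H$, we have $\|v_k\|^2_{W^{1,2}(B_1)}\le C(1+H_k)$. Part (b) follows from Lemmas \ref{comp} and \ref{nondeg} and from \eqref{mono}. In (c), subtracting the identities $\cR_zv=0$ shows that $v$ depends only on $d$, and then $v$ is homogeneous in $d$.

In (a), $w_k$ is bounded in $W^{1,2}(B_1)$, and it is locally bounded by Lemma \ref{nondeg}(a). It minimizes for a potential bounded on its range of values by $\epsilon_k|\xi|^\al$, where $\epsilon_k=\Lambda H_k^{\al/2-1}\to0$. By Lemma \ref{harm} it converges locally uniformly to a harmonic map $h$. Compactness of the trace gives $\int_{\pa B_1}|h|^2=1$.

Let $p=\na h(z_0)$ and $\epsilon>0$. Choose $\rho$ so small that, for large $k$, every zero $z\in B_\rho(z_0)$ of $w_k$ satisfies
\begin{equation}\label{lin}
\sup_{B_{t_j}(z)}|w_k-p_j(\cdot-z)|\le\delta_jt_j
\end{equation}
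for $j=0$, with $t_0=2\rho$, $p_0=p$, $\delta_0=\epsilon$. Suppose \eqref{lin} holds for some $j$, with $|p_j|+\delta_j\le|p|+1$. Let $h_j$ be the harmonic replacement of $w_k$ in $B_{t_j}(z)$. It also satisfies \eqref{lin}, and Lemma \ref{harm} gives
\[
|w_k-h_j|\le C\sqrt{\epsilon_k}\,t_j^{1+\al/2}\quad\text{in }B_{t_j/2}(z).
\]
Put $p_{j+1}=\na h_j(z)$ and $t_{j+1}=\theta t_j$, with $\theta=\theta(n)$ small. Taylor's formula for $h_j$ and $w_k(z)=0$ give \eqref{lin} for $j+1$, with
\[
\delta_{j+1}=\tfrac12\delta_j+C\sqrt{\epsilon_k}\,t_j^{\al/2},\qquad|p_{j+1}-p_j|\le C\delta_j .
\]
For small $\epsilon$ and large $k$ the induction continues indefinitely, with $\sum\delta_j\le3\epsilon$. Hence $|w_k(z')-p(z'-z)|\le C\epsilon|z'-z|$ in $B_{2\rho}(z)$.

Choose a unit vector $\nu$ with $|p\xi|\ge\|p\|\,|\xi\cdot\nu|$ for all $\xi$, where $\|p\|$ is the operator norm. If $C\epsilon\le\|p\|/2$, any two zeros in $B_\rho(z_0)$ satisfy $|(z'-z)\cdot\nu|\le\frac12|z'-z|$. This proves (a).
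\end{proof}

\section{$(n-1)$-Hausdorff measure of the free boundary for $0<\al<2$}\label{s5}

For a finite measure $\mu$ define
\begin{gather*}
\beta_\mu^2(y,t)=t^{-n-1}\inf_\Pi\int_{B_t(y)}\dist^2(z,\Pi)\,d\mu(z),\\
\mathcal J(\mu)=\sup_{B_\rho(x)\subset B_2}\rho^{1-n}\int_{B_\rho(x)}\int_0^\rho\beta^2_\mu(y,t)\,\frac{dt}t\,d\mu(y),
\end{gather*}
where $\Pi$ runs over affine hyperplanes. We use the following two results without proof.

\begin{theorem}\label{reif}
\emph{(i) (\cite[Theorem 3.4]{NV}, in the form of \cite[Theorem 1.1]{Mi})} If $B_{s_j}(y_j)\subset B_2$ are disjoint and $\mu=\sum s_j^{n-1}\delta_{y_j}$, then $\mu(B_1)\le C(n)\max\{1,\mathcal J(\mu)^{1/2}\}$.

\emph{(ii) (\cite[Theorem 3.3]{NV})} For every $\epsilon>0$ there is $\delta(n,\epsilon)>0$ with the following property. If $S\subset B_2$ is Borel and $\mathcal J(\ch\llcorner S)<\delta$, then $S\cap B_1$ is rectifiable, and
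\[
\ch(S\cap B_t(z))\le(1+\epsilon)\omega_{n-1}t^{n-1}\qquad\text{for }z\in S,\ B_t(z)\subset B_1 .
\]
\end{theorem}

\begin{lemma}\label{carleson}
Let $\mu$ be a finite measure carried by $S\subset\G$, and let $5R\le r_0$. Suppose that numbers $s_z\ge0$, $z\in S$, satisfy $s_z\le|z-z'|$ for distinct $z,z'\in S$, and that
\[
\Theta(z,5R)-\Theta(z,s_z)\le\delta,\qquad\mu(\{z\in B_t(x):s_z\le t\})\le Dt^{n-1}
\]
for all $z\in S$, $x\in\R^n$, $t>0$. Then, for $\rho\le R$,
\[
\int_{B_\rho(x)}\int_0^\rho\beta_\mu^2(y,t)\,\frac{dt}t\,d\mu(y)\le CD^2\delta\rho^{n-1}.
\]
\end{lemma}

\begin{proof}
Put $\Delta(z,t)=\Theta(z,5t)-\Theta(z,t)$. We first show that, for $y\in\G$,
\begin{equation}\label{beta}
\beta_\mu^2(y,t)\le Ct^{1-n}\int_{B_t(y)}\Delta(z,t)\,d\mu(z).
\end{equation}
Rescale so that $B_t(y)=B_1$, and write $v=u_{y,t}$ and $Y=B_4\setminus B_2$. By \eqref{mono}, $\int_Y|\cR_zv|^2\le C\Delta(z,t)$ for the points $z$ of $\G$ in $B_1$. The number $\lambda=\beta^2_\mu(0,1)$ is the least eigenvalue of the covariance matrix of $\mu\llcorner B_1$, and $\lambda\le\mu(B_1)$. Let $\bar z$ be the barycenter. Since $\cR_zv$ is affine in $z$,
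\[
\lambda|\na v|^2\le\int_{B_1}|(z-\bar z)\cdot\na v|^2d\mu(z)\le\int_{B_1}|\cR_zv|^2d\mu(z).
\]
On $Y$ we also have $\ka|v|\le|\cR_zv|+5|\na v|$. Therefore $\lambda\int_Y|v|^2\le C\int_{B_1}\Delta\,d\mu$. By \eqref{Hlow}, $\int_Y|v|^2\ge c$, and \eqref{beta} follows.

For $y\in S$ we have $\beta_\mu(y,t)=0$ unless $B_t(y)$ contains another point of $S$. In that case $s_z<t$ for all $z\in S\cap B_t(y)$. Also $\mu(B_t(z))\le Dt^{n-1}$ if $z\in S$ and $t>s_z$. By \eqref{beta} and Fubini's theorem, the integral in the lemma is at most
\[
CD\int_{B_{2\rho}(x)\cap\{s_z\le\rho\}}\int_{s_z}^\rho\Delta(z,t)\,\frac{dt}t\,d\mu(z).
\]
By monotonicity, the inner integral is at most $\delta\log5$.
\end{proof}

\begin{lemma}\label{pack}
There are $\delta_0>0$ and $C_0=C_0(n)$ with the following property. Let $10r\le r_0$, and let $B_{s_j}(y_j)$ be finitely many disjoint balls with $y_j\in\G\cap B_r(x)$, $s_j\le r$ and $\Theta(y_j,10r)-\Theta(y_j,s_j)\le\delta_0$. Then $\sum s_j^{n-1}\le C_0r^{n-1}$.
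\end{lemma}

\begin{proof}
Let $\mu=\sum s_j^{n-1}\delta_{y_j}$, and let $D<\infty$ be the best constant in Lemma \ref{carleson}. It suffices to test $D$ on balls $B_t(x')$ with $t\le r$. Apply Theorem \ref{reif}(i), rescaled to $B_t(x')$, to the balls with $y_j\in B_t(x')$ and $s_j\le t$. Lemma \ref{carleson} with $R=2r$ gives $D\le C(n)(1+CD\sqrt{\delta_0})$. For small $\delta_0$ we obtain $D\le2C(n)$.
\end{proof}

Let $\lambda,\eta\in(0,1)$. Say that a subset of $B_s(y)$ is \emph{$(\lambda,\eta)$-thin} if it can be covered by at most $1/\eta$ graphs of $1$-Lipschitz functions over hyperplanes, together with finitely many balls whose radii satisfy
\[
s_j\ge\eta s,\qquad\sum s_j^{n-1}\le\lambda s^{n-1}.
\]

\begin{lemma}\label{thin}
For every $\lambda\in(0,1)$ there is $\eta\in(0,r_0/10)$ such that the following hold for $y\in\G$, $s\le\eta$ and $e\in\R$.
\begin{enumerate}
\item[(a)] If $H(y,2s)\ge1/\eta$, then $\G\cap B_s(y)$ is $(\lambda,\eta)$-thin.
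\item[(b)] If $\Theta(y,s/10)<e-\delta_0$, then the following set is $(\lambda,\eta)$-thin:
\[
X=\{z\in\G\cap B_s(y):\ \Theta(z,10s)\le e,\ \Theta(z,\eta s)>e-\eta\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose the lemma fails for sequences $u_k,y_k,s_k,e_k$ and $\eta_k\to0$. Apply Lemma \ref{limits} with $x_k=y_k$ and $r_k=2s_k$.

Assume first that $H_k\to\infty$, as it must if (a) fails. The set $\{h=0,\na h=0\}\cap\overline{B_{1/2}}$ is compact and $\ch$-null, because $h$ is harmonic and nonzero. Cover it by finitely many open balls with $\sum\rho_j^{n-1}<\lambda2^{1-n}$. Cover the remaining zeros of $h$ in $\overline{B_{1/2}}$ by finitely many balls as in Lemma \ref{limits}(a). For large $k$ all these balls together contain the zeros of $w_k$ in $\overline{B_{1/2}}$. So $\G(u_k)\cap B_{s_k}(y_k)$ is $(\lambda,\eta_k)$-thin, a contradiction.

Assume now that $H_k$ is bounded. Along a subsequence, the rescaled sets $X_k$ converge in the Hausdorff distance to a compact set $X_\infty\subset\overline{B_{1/2}}$. If $X_\infty$ lies in an $(n-2)$-plane, it is $\ch$-null, and $X_k$ is again thin for large $k$. Otherwise $X_\infty$ contains $n$ affinely independent points. Points of $X_k$ satisfy \eqref{pinch}, so Lemma \ref{limits}(c) applies, and $0\in\pa\{v=0\}\subset\Pi$. For $z_k\in X_k$ converging, after rescaling, to one of the $n$ points, we get
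\[
\Theta(z_k,s_k/10)-\Theta(y_k,s_k/10)\to0 .
\]
But this difference is at least $\delta_0-\eta_k$, a contradiction.
\end{proof}

\begin{proposition}[Local estimate of $\G$]\label{count}
There are $\eta,C>0$ such that, for $0<\e\le r\le\eta$, every $\e$-separated subset of $\G\cap B_r(x)$ has at most $C(r/\e)^{n-1}$ points.
\end{proposition}

\begin{proof}
We will choose $\lambda=\lambda(n)$ below, and we take $\eta$ from Lemma \ref{thin}. Fix a finite $\e$-separated set $Y\subset\G$. Define
\begin{gather*}
Y(e,x,r)=\{y\in Y\cap B_r(x):\Theta(y,10r)\le e\},\\
D(e)=\sup\{(\e/r)^{n-1}\#Y(e,x,r):\ x\in\R^n,\ \e\le r\le\eta\}<\infty .
\end{gather*}
We must bound $D(e_0)$ independently of $Y$ and $\e$.

Fix $e,x,r$ and put $Y'=Y(e,x,r)$. For $y\in Y'$ let $s_y$ be the largest $s\in\{r,r/2,r/4,\dots\}$ such that
\[
s\le10\e/\eta\qquad\text{or}\qquad\Theta(y,s/10)<e-\delta_0 .
\]
Note that $s_y\ge\e$. We claim that
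\begin{equation}\label{stop}
\e^{n-1}\#(Y'\cap B_{s_y}(y))\le\big(C_\eta+C_\eta D(e-\eta)+\lambda D(e)\big)s_y^{n-1}.
\end{equation}
This is clear if $s_y\le10\e/\eta$. Otherwise, the points with $\Theta(z,\eta s_y)\le e-\eta$ are covered by $C_\eta$ balls of radius $\eta s_y/10\ge\e$, and they give the second term. The other points form a thin set by Lemma \ref{thin}(b). The graphs give the first term and the balls give the third.

By Vitali's lemma, choose $y_j\in Y'$ so that the balls $B_{s_{y_j}/5}(y_j)$ are disjoint and the balls $B_{s_{y_j}}(y_j)$ cover $Y'$. At most $C(n)$ of them have $s_{y_j}=r$. For the others, maximality of $s_{y_j}$ gives
\[
\Theta(y_j,s_{y_j}/5)\ge e-\delta_0\ge\Theta(y_j,10r)-\delta_0 .
\]
Lemma \ref{pack} yields $\sum s_{y_j}^{n-1}\le C_1(n)r^{n-1}$. Sum \eqref{stop} over $j$ and take the supremum. If $\lambda\le1/(2C_1(n))$, we obtain
\begin{equation}\label{rec}
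D(e)\le C(1+D(e-\eta)).
\end{equation}

Now let $e\le-\ka/(2\eta)$. Every $y\in Y'$ then has $H(y,2r)\ge1/\eta$. If $r\ge\e/\eta$, cover $Y'$ by $C(n)$ balls $B_r(y)$ with $y\in Y'$ and use Lemma \ref{thin}(a). If $r<\e/\eta$, use the trivial bound. This gives $D(e)\le C(n)(C_\eta+\lambda D(e))$, so $D(e)\le C$ for small $\lambda(n)$. A bounded number of applications of \eqref{rec} now bounds $D(e_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have already proved \eqref{vol}. For $r\ge\eta$, \eqref{cubes} shows that $\pa I_0\cap B_r(x_0)$ is covered by $Cr^{n-1}$ balls of radius $\eta$. By Proposition \ref{count}, applied to each well, an $\e$-separated subset of $\pa I_0\cap B_r(x_0)$ has at most $C(r/\e)^{n-1}$ points whenever $\e\le\min\{r,2R_1\}$. Letting $\e\to0$ gives \eqref{up}.

In particular each $Z_i$ has locally finite perimeter. Proposition \ref{basic}(c) and the relative isoperimetric inequality give \eqref{low}. For $2R_1\le\e\le r$, the same bound on separated sets follows from \eqref{low} and \eqref{up}. This proves \eqref{mink}.

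It remains to prove that $\G$ is rectifiable. For any $\delta>0$, the set $\{\Theta(\cdot,0+)>-\infty\}$ is the union over $k$ of the sets where $\Theta(z,1/k)-\Theta(z,0+)\le\delta$. For small $\delta$ each of these is rectifiable, by \eqref{up}, Lemma \ref{carleson} with $s_z=0$, and Theorem \ref{reif}(ii). At every other point $y\in\G$ we have $H(y,s)\to\infty$ as $s\to0$. Let $S$ be the purely unrectifiable part of this remaining set. For each $\lambda$ and $y\in S$, Lemma \ref{thin}(a) and \eqref{up} give $\ch(S\cap B_s(y))\le C\lambda s^{n-1}$ for small $s$. So $S$ has density zero at all its points, and $\ch(S)=0$.
\end{proof}

\section{The leading term at infinity}\label{s6}

We now also assume H3, and we keep the notation of Section \ref{s4}, so that $W_0(v)=w|v|^\al$. A \emph{half-space solution} is a map $b(x\cdot\nu)_+^\ka$ with $|\nu|=1$ and $\ka(\ka-1)|b|^{2-\al}=\al w$. All of these have the same Weiss energy $\Theta_0>0$ at the origin. In Lemma \ref{limits}(c), the Euler--Lagrange equation in $\{v\ne0\}$ shows that each nonzero $b_\pm$ has this same length. Thus a limit as in Lemma \ref{limits}(c) has Weiss energy $\Theta_0$ or $2\Theta_0$, and in the first case it is a half-space solution.

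\begin{lemma}\label{dens}
Let $\G^*$ be the closure of $\pa^*Z$. Then $\Theta(\cdot,0+)\ge\Theta_0$ on $\G^*$.
\end{lemma}

\begin{proof}
At $z\in\pa^*Z$, the function $H(z,r)$ is bounded as $r\to0$. Otherwise Lemma \ref{limits}(a) would give a nonzero harmonic map vanishing on a half ball. Hence $\Theta(z,0+)$ is finite.

By Egorov's theorem, almost all of $\pa^*Z$ is covered by sets $S\subset\pa^*Z$ on which $\Theta(\cdot,t)\to\Theta(\cdot,0+)$ uniformly. At almost every $z\in S$, the set $S$ has an approximate tangent hyperplane. Every point of this hyperplane is a limit of points of $(S-z)/r$ as $r\to0$. So Lemma \ref{limits}(c) applies, and $\Theta(z,0+)\ge\Theta_0$. Such points are dense in $\G^*$, and $\Theta(\cdot,0+)$ is upper semicontinuous.
\end{proof}

\begin{lemma}\label{sheet}
Let $u_k$ be entire minimizers converging locally uniformly to $\gamma(x_n)$, where $\gamma$ is a minimal connection on $[0,\ell]$. Then, for compact $K$,
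\[
\limsup_k\ch(\pa I_0(u_k)\cap K)\le\ch(K\cap\{x_n=0\})+\ch(K\cap\{x_n=\ell\}).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{nondeg}(b), $\pa I_0(u_k)$ accumulates only on these two hyperplanes. By symmetry it suffices to treat $\G_k=\G(u_k)$ for the well $\gamma(0)=0$.

Call $B_t(z)$, $z\in\G$, \emph{flat} if $u_{z,t}$ is within $\epsilon_0$ of a half-space solution in $L^\infty(B_1)$. Put $c_n=1/(100n)$. By Lemma \ref{nondeg}(b), we can fix $\epsilon_0$ so that every flat ball has a hyperplane $\Pi\ni z$ with two properties:
\begin{itemize}
\item $\G\cap B_{3t/4}(z)$ lies within $c_nt$ of $\Pi$;
\item each point of $\Pi\cap B_{3t/4}(z)$ lies within $c_nt$ of $\G^*$.
\end{itemize}
For the second, note that the ball of radius $c_nt$ about such a point meets both $Z$ and its complement in sets of positive volume.

\emph{Claim.} If $\delta$ is small, $t\le\delta$, $B_t(z)$ is flat, and $\Theta(\cdot,2t)\le\Theta_0+\delta$ on $\G\cap B_t(z)$, then $B_{t/2}(z)$ is flat.

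If not, take a sequence of counterexamples with $\delta\to0$ and apply Lemma \ref{limits}(b). By the second property, the rescaled sets $\G^*$ have $n$ affinely independent limit points. By Lemma \ref{dens} these satisfy \eqref{pinch}, with limiting energy $\Theta_0$. The limit is therefore a half-space solution, which is a contradiction.

Now $\gamma(x_n)$ is an entire minimizer and vanishes on a half-space. As in Lemma \ref{dens}, its blow-ups at $0$ fall under Lemma \ref{limits}(b). They are homogeneous, one-dimensional and vanish for $x_n<0$, so they are half-space solutions. Fix a small $\delta$ and a large ball $B$. By Lemma \ref{comp} there is $r\le\delta$ such that, for large $k$,
\[
B_r(z)\text{ is flat and }\Theta(z,2r)\le\Theta_0+\delta\qquad\text{for all }z\in\G_k\cap3B .
\]
By the Claim, all the balls $B_{2^{-j}r}(z)$ with $z\in\G_k\cap2B$ are flat.

It follows that $\G_k=\G_k^*$ in $B$. Indeed, let $y\in(\G_k\setminus\G_k^*)\cap B$ and let $z$ be a nearest point of $\G_k^*$. Then $|y-z|\le c_nr$. Choose $t=2^{-j}r$ with $t/4<|y-z|\le t/2$. Flatness of $B_t(z)$ gives $\dist(y,\G_k^*)\le2c_nt<t/4$, which is impossible.

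By Lemma \ref{dens}, $\Theta(z,2r)-\Theta(z,0+)\le\delta$ on $\G_k\cap B$. Given $\epsilon>0$, take $\delta$ small. Lemma \ref{carleson}, \eqref{up} and Theorem \ref{reif}(ii) give
\[
\ch(\G_k\cap B_t(z))\le(1+\epsilon)\omega_{n-1}t^{n-1}\qquad(z\in\G_k\cap\tfrac12B,\ t\le r/5).
\]
So every weak limit of $\ch\llcorner\G_k$ is carried by $\{x_n=0\}$ and has upper density at most $1$. This proves the lemma.
\end{proof}

\begin{proposition}\label{cube}
Let $L_k\to\infty$, $h_k/L_k\to0$ and $Q_k=(-L_k,L_k)^n$. Let $u_k$ be entire minimizers such that, in $3Q_k$, $u_k=a_i$ for $x_n\le-h_k$ and $u_k=a_j$ for $x_n\ge h_k$, where $i\ne j$. Then a minimal connection from $a_i$ to $a_j$ exists, and
\[
\lim_k\frac{J_{Q_k}(u_k)}{(2L_k)^{n-1}}=\sigma_{ij},\qquad\limsup_k\frac{\ch(\pa I_0(u_k)\cap Q_k)}{(2L_k)^{n-1}}\le2 .
\]
If all such connections have width $\ell_{ij}$, then $(2L_k)^{1-n}\cl(I_0(u_k)\cap Q_k)\to\ell_{ij}$.
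\end{proposition}

\begin{proof}
We may assume $h_k\to\infty$. Write $x=(x',x_n)$ and $Q_k'=(-L_k,L_k)^{n-1}$, and put
\[
f_k(x')=\int_{-L_k}^{L_k}\Big(\frac12|\na u_k|^2+W(u_k)\Big)dx_n-\sigma_{ij}\ \ge\ \frac12\int_{-L_k}^{L_k}|\na_{x'}u_k|^2dx_n .
\]
Compare $u_k$ over $2Q_k'$ with $\gamma(x_n)$, where $\gamma$ is a fixed almost optimal path, interpolating across a lateral shell of unit width. The two maps equal the same well for $|x_n|\ge h_k$, so the shell costs at most $C_\gamma h_kL_k^{n-2}$. Hence
\begin{equation}\label{excess}
\int_{2Q_k'}f_k=o(L_k^{n-1}).
\end{equation}
This proves the assertion on the energy.

Cover $Q_k'$ by closed unit lattice cubes $q$. Let $q^T$ be the concentric cube of side $T$, and let $\hat q=q\times[-L_k,L_k]$. Call $q$ \emph{good} if $\int_{q^T}f_k\le\delta$.

\emph{Claim.} For each $\epsilon>0$ there are arbitrarily large $T$ and some $\delta>0$ such that, for large $k$ and good $q$, we have $\ch(\pa I_0\cap\hat q)\le2+\epsilon$, and $\cl(I_0\cap\hat q)$ is within $\epsilon$ of the width of a minimal connection.

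If not, take a sequence of counterexamples with $T\to\infty$ and $\delta\to0$. Translate so that $q$ is fixed and $\dist(u_k,A)\ge\rho_0$ at a point of $q\times\{0\}$. A subsequence converges to an entire minimizer $\gamma(x_n)$ whose energy on $\R$ is at most $\sigma_{ij}$. By Proposition \ref{basic}(b), the component $(s,t)$ of $\{\gamma\notin A\}$ containing $0$ is bounded. Let $\gamma(s)=a_p$ and $\gamma(t)=a_l$, and let $\mathcal E>0$ be the energy of $\gamma$ on $(s,t)$. Splitting the vertical lines at heights $s$ and $t$ gives
\[
\sigma_{ij}\ge\sigma_{ip}+\mathcal E+\sigma_{lj},\qquad\mathcal E\ge\sigma_{pl}.
\]
The triangle inequality excludes $p=l$. Then H3 forces $(p,l)=(i,j)$ and $\mathcal E=\sigma_{ij}$. So $\gamma$ is a minimal connection. Moreover, over any fixed enlargement of $q$, the energy of $u_k$ in the column outside $s\le x_n\le t$ tends to zero. By Proposition \ref{basic}(b), the sets $\overline{I_0(u_k)}\cap\hat q$ stay bounded. Lemma \ref{nondeg}(b) now gives $\cl(I_0\cap\hat q)\to t-s$, and Lemma \ref{sheet} bounds the area. This contradiction proves the Claim.

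For a cube that is not good, \eqref{cubes} and \eqref{up} give
\[
1+\ch(\pa I_0\cap\hat q)+\cl(I_0\cap\hat q)\le C\Big(1+\int_{q^T}f_k\Big)\le C\Big(1+\frac1\delta\Big)\int_{q^T}f_k .
\]
By \eqref{excess}, the sum of these quantities over all such cubes is $o(L_k^{n-1})$. Summing over the good cubes and letting $\epsilon\to0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{asym}]
The convergence of $Z_i/r_k$ to a partition follows from \eqref{vol} and \eqref{up}. Consider the rescaled measures of $\pa I_0$, of $\pa^*I_0$, of $I_0$, and of the energy, the last being $D\mapsto r_k^{1-n}J_{r_kD}(u)$. Along any further subsequence for which they converge, call the limits $\mu,\mu^*,\mu^v,\mu^e$. Each gives mass at most $C\rho^{n-1}$ to balls of radius $\rho$. Each is carried by the set $\Sigma$ of accumulation points of $\overline{I_0}/r_k$.

By Proposition \ref{basic}(c), every $x\in\Sigma$ satisfies
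\begin{equation}\label{poro}
\max_i\cl(E_i\cap B_\rho(x))\le(\omega_n-c)\rho^n\qquad\text{for all }\rho>0 .
\end{equation}
For a partition into sets of locally finite perimeter, $\ch$-almost every point is either a point of density one of some $E_i$ or lies in some $\Sigma_{ij}$ \cite[Theorem 4.17]{AFP}. So the four measures are absolutely continuous with respect to $\ch\llcorner\bigcup\Sigma_{ij}$.

At $x\in\Sigma_{ij}$, \eqref{poro} shows that $(\Sigma-x)/\rho$ accumulates only on the tangent hyperplane as $\rho\to0$. Take a cube of side $6\rho$ centered at $x$, with a face parallel to this hyperplane. For large $k$, the map $u(r_k\cdot)$ equals $a_i$ and $a_j$ on the two sides of a slab of thickness $o(\rho)$ in this cube. A diagonal argument and Proposition \ref{cube} compute the densities at almost every such $x$:
\begin{equation}\label{energy}
\mu^e=\sum_{i<j}\sigma_{ij}\ch\llcorner\Sigma_{ij},\qquad\mu\le2\sum_{i<j}\ch\llcorner\Sigma_{ij}.
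\end{equation}
They also give the assertion on $\mu^v$. Finally, lower semicontinuity of the perimeter gives $\mu\ge\mu^*\ge\sum_i\ch\llcorner\pa^*E_i=2\sum_{i<j}\ch\llcorner\Sigma_{ij}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{two}]
Write $\sigma=\sigma_{12}$, and $P$ for perimeter. By Proposition \ref{basic}(c) every blow-down has a nonempty interface, so Proposition \ref{cube} provides a minimal connection $\gamma$ from $a_1$ to $a_2$, of width $\ell$. We first show that, for large $R$ and every set $D$ with $P_D:=P(D,B_{4R})<\infty$,
\begin{equation}\label{avg}
\begin{split}
\fint_R^{2R}\big(J_{B_\rho}(u)-\sigma P(D,B_\rho)\big)d\rho&\le CR^{-1/2}(P_D+R^{n-1})\\
&\quad+CR^{-1}\cl\big((D\triangle Z_1)\cap B_{2R}\setminus B_{R/2}\big).
\end{split}
\end{equation}

Let $\lambda=R^{-1/2}$, and let $g$ be a mollification of $1-2\chi_D$ at unit scale. The two functions differ by at most $CP_D$ in $L^1(B_{3R})$. Let $F\subset B_{3R}$ minimize $P(F,B_{3R})+\lambda\int_Fg$. Comparison with $D$ gives
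\[
P(F,B_{3R})+\lambda\cl((F\triangle D)\cap B_{3R})\le CP_D .
\]
Comparison with $(D\cap B_\rho)\cup(F\setminus B_\rho)$, averaged in $\rho$, then gives
\[
\fint_R^{2R}P(F,B_\rho)\,d\rho\le\fint_R^{2R}P(D,B_\rho)\,d\rho+CR^{-1/2}P_D .
\]
Take the closed representative of $F$ and put $d=\dist(\cdot,F)$. By the regularity theory for prescribed mean curvature \cite{Ma}, $\pa F$ is smooth near every point touched by an exterior ball, with mean curvature at most $\lambda$ in absolute value. At nearest points, the normal map at distance $s$ has Jacobian at most $(1+s\lambda)^{n-1}$, by the inequality of arithmetic and geometric means. Hence
\[
\ch(\{d=s\}\cap B_\rho)\le(1+C\lambda)P(F,B_{\rho+\ell})\qquad(0<s<\ell).
\]
By the coarea formula, $w=\gamma(d)$ satisfies $J_{B_\rho}(w)\le\sigma(1+C\lambda)P(F,B_{\rho+\ell})$.

Glue $w$ to $u$ across $B_\rho\setminus B_{\rho-1}$. The cost is at most a constant times the energies of $u$ and $w$ in the shell plus the volume of $\{u\ne w\}$ there. This last set lies in $I_0\cup\{0<d<\ell\}\cup(F\triangle Z_1)$. Minimality of $u$ and averaging in $\rho$ give \eqref{avg}.

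Let $\varphi(v)$ be the infimum of the energies of paths from $a_1$ to $v$, truncated at $\sigma$. Then $|\na\varphi(u)|\le\sqrt{2W(u)}\,|\na u|$. For $0<t<\sigma$, the set $D_t=\{\varphi(u)<t\}$ satisfies $D_t\triangle Z_1\subset I_0$. Integrating \eqref{avg} in $t$ and using the coarea formula, we find
\[
\int_{B_R}\Big(\frac{|\na u|}{\sqrt2}-\sqrt{W(u)}\Big)^2\le CR^{n-3/2},\qquad\text{so}\qquad\int_{B_R}\Big|\frac12|\na u|^2-W(u)\Big|\le CR^{n-5/4}.
\]
Domain variations give, for almost every large $r$,
\[
\frac d{dr}\frac{J_{B_r}(u)}{r^{n-1}}=r^{1-n}\int_{\pa B_r}|\pa_ru|^2+r^{-n}\int_{B_r}\Big(W(u)-\frac12|\na u|^2\Big)\ge-Cr^{-5/4}.
\]
Thus the bounded function $r^{1-n}J_{B_r}(u)$ has a limit, which we write as $\sigma\vartheta\omega_{n-1}$. By \eqref{energy}, every blow-down satisfies $P(E_1,B_\rho)=\vartheta\omega_{n-1}\rho^{n-1}$ for all $\rho$. Theorem \ref{asym} now gives both limits.

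Finally, let $E'\triangle E_1\Subset B_{s/2}$. Apply \eqref{avg} with $D=r_kE'$ and $R=sr_k$, divide by $r_k^{n-1}$, and let $k\to\infty$. This gives $P(E_1,B_s)\le P(E',B_s)$. So $E_1$ minimizes perimeter. Its density ratio is constant and positive, so it is a cone and $\vartheta\ge1$. For $n\le7$ it is a half-space by Simons' theorem (see \cite{Ma}).
\end{proof}

\section{A fractal free boundary}\label{s7}

We prove Theorem \ref{fractal}. It suffices to take $n=2$, since a minimizer remains minimizing when variables are added. We first construct $u$, and then a potential for which $u$ is calibrated by a null Lagrangian.

Use coordinates $(x,y)$ in $\R^2$ and put $\ka=2/(2-\al)$. For a map $\phi$ with some complex and some real components, define
\[
h(\phi)=d\phi\cdot d\phi,\qquad j(\phi)=\sum\operatorname{Im}(\overline{\pa_x\phi_l}\,\pa_y\phi_l),\qquad\mathcal T(\phi)=\tfrac12j(\phi)I-h(\phi).
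\]
The sum runs over the complex components, and $I=dx^2+dy^2$. The quadratic form $\mathcal T$ is additive in the components. We will find $u$ and a scalar function $F$ with
\begin{equation}\label{target}
D^2F+\mathcal T(u)=0 .
\end{equation}
The small parameters are chosen in the order $\mu$; $\delta$; $\theta$ and $r$; $\delta'$.

\smallskip
\emph{Step 1: the domain.} Let $K$ be the $x$-axis with the segment $[-r,r]$ replaced by the von Koch arc of small angle $\theta$. As is well known, $K$ is $C\theta$-Reifenberg flat and has dimension $\log4/\log(2+2\cos\theta)>1$.

Let $d$ be the distance to $K$ in the region above $K$. On the double $2Q$ of each Whitney square of this region, flatness gives an affine function $\ell_Q$ with $|\na\ell_Q|=1$ and $|d-\ell_Q|\le C\theta\operatorname{diam}Q$. We may take $\ell_Q=y$ unless $2Q\subset B_{4r}$. Gluing these functions with a Whitney partition of unity gives a smooth $\varrho$ with
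\[
|\varrho/d-1|+\big||\na\varrho|-1\big|+\varrho|D^2\varrho|\le C\theta,\qquad\varrho=y\ \text{ outside }B_{4r}.
\]
Let $\Omega=\{0<\varrho<1\}$. This is the region between $K$ and the line $y=1$.

Since $\varrho$ has no critical points, its level sets have no closed components. So each is a single curve, of curvature $O(\theta/\varrho)$. For $k\in\mathbb Z$ let $x_k$ be arclength on $\{\varrho=2^{-k}\}$, increasing from left to right, and extend it constantly along the gradient lines of $\varrho$. On the band $\{2^{-k-1}<\varrho<2^{-k+1}\}$, the frame $(\na x_k,\na\varrho)$ is orthogonal and positively oriented, and $|\na x_k|=1+O(\theta)$. In the part of the band outside $B_{30r}$ we have $\na x_k=e_1$.

\smallskip
\emph{Step 2: a strict subsolution of \eqref{target}.} For $0<t<1$ put
\[
p=(t(1-t))^\ka,\qquad\psi=(t(1-t))^{\ka-1},\qquad f''=\psi^2,\qquad a'=\psi/2,
\]
with $f(0)=f'(0)=a(0)=0$. Define
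\[
F=f(\varrho),\qquad\phi^0=a(\varrho)-i\mu\,p(\varrho)\tanh x .
\]
Where $\varrho=y$, and for small $\mu$,
\begin{equation}\label{base}
\begin{split}
D^2F+\mathcal T(\phi^0)&=\tfrac34\psi^2dy^2+\tfrac\mu4p\psi\operatorname{sech}^2x\;I-\mu^2\big(d(p\tanh x)\big)^2\\
&\ge\tfrac12\psi^2dy^2+\tfrac\mu8p\psi\operatorname{sech}^2x\;dx^2 .
\end{split}
\end{equation}
The gain in the direction of $x$ has order $y^{2\ka-1}$. To bend the boundary at all scales we need a gain of order $y^{2\ka-2}$, and a lacunary sum provides it.

Choose $\eta\in C_c^\infty((\frac12,2))$ with $\sum_k\eta(2^kt)^2=1$, and put $\chi_k(t)=2^{-k/2}t^{\ka-1/2}\eta(2^kt)$. Then $\sum2^k\chi_k\chi_k'=(\ka-\frac12)t^{2\ka-2}$. Define
\[
\phi^1=\Big(\sum_{k\text{ even}}\chi_k(\varrho)e^{-i\mu2^kx_k},\ \sum_{k\text{ odd}}\chi_k(\varrho)e^{-i\mu2^kx_k}\Big)\in\mathbb C^2 .
\]
The terms in each sum have disjoint supports. Hence $|\phi^1|\le C\varrho^\ka$ and
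\[
j(\phi^1)=\mu\big(\ka-\tfrac12+O(\theta)\big)\varrho^{2\ka-2},\qquad h(\phi^1)\le C\varrho^{2\ka-2}(d\varrho^2+\mu^2I).
\]
Let $\zeta\in C_c^\infty(B_{1/2})$ equal $1$ on $B_{1/4}\supset B_{30r}$. Fix $\mu$ small. For small $\theta$,
\[
\mathcal T(\zeta\phi^1)\ge\zeta^2\varrho^{2\ka-2}\big(\tfrac\mu8I-C\,d\varrho^2\big)-C\varrho^{2\ka-1}\chi_{B_{1/2}}I .
\]
By \eqref{base}, we can fix $\delta$ so that
\[
\mathcal G_0=D^2F+\mathcal T(\phi^0)+\delta^2\mathcal T(\zeta\phi^1)
\]
is positive definite in $\Omega\setminus B_{30r}$. In $\Omega\cap B_{30r}$ we have
\[
D^2F=\psi^2d\varrho^2+O(\theta\varrho^{2\ka-2}),\quad h(\phi^0)\le\tfrac12\psi^2d\varrho^2+C\varrho^{2\ka}I,\quad|j(\phi^0)|\le C\varrho^{2\ka-1}.
\]
So there, for $\delta$ small,
\[
\mathcal G_0\ge(\delta^2\mu/8-C\theta-Cr)\varrho^{2\ka-2}I .
\]
Fix $\theta$ and $r$ so that this coefficient is positive.

The $\R^2$-valued map $\xi=\varrho^\ka(\na\varrho-e_2)$ vanishes outside $B_{4r}$ and satisfies $h(\xi)\le C\varrho^{2\ka-2}I$. For small $\delta'$, therefore,
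\[
\phi=(\phi^0,\delta\zeta\phi^1,\delta'\xi),\qquad\mathcal G=D^2F+\mathcal T(\phi)
\]
defines a smooth Riemannian metric $\mathcal G$ on $\Omega$.

\smallskip
\emph{Step 3: an exact solution.} We first close up the two ends of $\Omega$. Introduce the coordinate $s\in(-\frac\pi2,\frac\pi2)$ by $\sin s=\tanh x$. Attach $[\frac\pi2,\frac{3\pi}2]\times(0,1)$ to $\Omega$ along its ends, with $s\in\R/2\pi\mathbb Z$. This gives a cylinder $S$. On $\Omega\setminus B_{1/2}$ we have
\begin{gather*}
\varrho=y,\qquad\pa_x=\cos s\,\pa_s,\qquad\na F=f'(y)e_2,\qquad\phi=(a-i\mu p\sin s,0,0),\\
\mathcal G=\tfrac34\psi^2dy^2+\tfrac\mu4p\psi(ds^2+\cos^2s\,dy^2)-\mu^2\big(d(p\sin s)\big)^2 .
\end{gather*}
These formulas extend all the objects smoothly to $S$, and $\mathcal G$ remains positive definite. The interior of the attached part is a second copy of the flat strip. The sets $\{t\le\varrho\le1-t\}$ are compact in $S$.

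We use G\"unther's form of Nash's embedding theorem \cite{Gu,Na}. Let $\Psi_0:S\to\R^q$, $q\ge10$, be a free embedding, meaning that its first and second derivatives are linearly independent at every point. If $h(\Psi_0)<\mathcal G$ and $\epsilon$ is a positive continuous function on $S$, then there is a smooth embedding $\Psi$ with $h(\Psi)=\mathcal G$ and $|\Psi-\Psi_0|\le\epsilon$.

If $\Psi_1$ is a fixed free embedding of the cylinder, so is $\Psi_0=b\,(1,\Psi_1)$ for any smooth $b>0$. We can make $b$ and $db$ pointwise as small as we wish. We thus obtain $\Psi$ with $h(\Psi)=\mathcal G$ and $|\Psi|\le p(\varrho)$. Put
\[
u=(\phi,\Psi):S\to\R^m,\qquad m=8+q,\qquad a_1=0,\qquad a_2=a(1)e_1 .
\]
Then \eqref{target} holds. Write $D(v)=\dist(v,A)$, and $\simeq$ for comparability. The first real component of $u$ is $a(\varrho)$ and the others are $O(p(\varrho))$. Together with \eqref{target}, this gives
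\begin{equation}\label{size}
D(u)\simeq p(\varrho),\qquad|\pa_xu|+|\pa_yu|\simeq\psi(\varrho)\simeq D(u)^{\al/2}.
\end{equation}
So $\Sigma=u(S)$ is a bounded embedded surface, closed in $\R^m\setminus A$.

Let $B$ be the skew-symmetric matrix with $\pa_xu\cdot B\pa_yu=\frac12j(u)$ that acts on the complex components. It has norm $\frac12$. Put
\[
X_1=\pa_xu-B\pa_yu,\qquad X_2=\pa_yu+B\pa_xu .
\]
Equation \eqref{target} says precisely that the components $F_1,F_2$ of $\na F$ satisfy
\begin{equation}\label{tangent}
dF_l=X_l\cdot du\qquad(l=1,2).
\end{equation}
This holds where $\cos s\ne0$, and so by continuity on all of $S$.

\smallskip
\emph{Step 4: the calibration.} We construct $\Phi\in C^1(\R^m,\R^2)$, smooth outside $A$, with
\begin{equation}\label{Phi}
|\na\Phi|\le CD^{\al/2},\qquad\na\Phi_l(u)=X_l\quad\text{on }S .
\end{equation}
Write $v=(v_1,v')$, let $v_\xi$ be the pair of coordinates in which $\delta'\xi$ was placed, and put $t=a^{-1}(v_1)$ for $0<v_1<a(1)$. Let $\chi(t)$ be a cutoff equal to $1$ for $t\le\frac12$ and to $0$ near $1$. The function
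\[
\Phi^0(v)=f'(t)\big(e_2+\chi(t)t^{-\ka}v_\xi/\delta'\big)
\]
satisfies $\Phi^0(u)=\na F$. The surface $\Sigma$ lies in a region $\{|v'|\le C_1p(t)\}$. In $\{|v'|\le2C_1p(t)\}$ we have $|\na\Phi^0|\le CD^{\al/2}$. There $\Phi^0$ is within $CD^{1+\al/2}$ of the constant $0$ near $a_1$, and of the constant $f'(1)e_2$ near $a_2$. Using a cutoff in $|v'|/p(t)$, glue $\Phi^0$ to a smooth compactly supported function equal to these constants near the wells. This extends $\Phi^0$ to $\R^m$, with the same gradient bound and the same values on $\Sigma$.

By \eqref{tangent}, the fields $Y_l=X_l-\na\Phi_l^0$ are normal to $\Sigma$. By \eqref{size}, $|Y_l|\le CD^{\al/2}$. Let $\pi$ be the nearest point projection near $\Sigma$, and let $\{\zeta_k\}$ be a locally finite partition of unity on $\Sigma$ with compact supports. Put
\[
\Phi_l(v)=\Phi_l^0(v)+\sum_k\chi\Big(\frac{|v-\pi v|}{\epsilon_k}\Big)\zeta_k(\pi v)\,Y_l(\pi v)\cdot(v-\pi v),
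\]
where $\chi$ is extended by $0$ to $t\ge1$. The gradient of the $k$th term is at most $C(\zeta_k|Y_l|)(\pi v)+C_k\epsilon_k$ on its support. For sufficiently small $\epsilon_k$ we obtain \eqref{Phi}.

\smallskip
\emph{Step 5: the potential.} The quadratic form
\[
\mathsf q(P)=\tfrac12(|P_1|^2+|P_2|^2)-P_1\cdot BP_2
\]
is positive definite. Let $\mathsf q^*$ be its Legendre transform, and put $W_*=\mathsf q^*(\na\Phi)$. Then $0\le W_*\le CD^\al$. By \eqref{Phi}, $\na\Phi(u)=\na\mathsf q(\pa_xu,\pa_yu)$. So on $\Sigma$ we have $W_*=\mathsf q(\pa_xu,\pa_yu)\ge cD^\al$.

Choose $\tilde\chi\in C^\infty(\R^m\setminus A,[0,1])$ equal to $0$ on $\Sigma$ and to $1$ on $\{W_*\le cD^\al/2\}$. Then
\[
W=W_*+\tilde\chi\,|v-a_1|^\al|v-a_2|^\al
\]
is smooth outside $A$ and satisfies H1.

Restrict $u$ to $\Omega$, and extend it by $a_1$ on and below $K$ and by $a_2$ for $y\ge1$. The result is a bounded Lipschitz map on $\R^2$. For every bounded $W^{1,2}_{loc}$ map $w$, Young's inequality for $\mathsf q$ gives
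\[
\tfrac12|\na w|^2+W(w)\ge\pa_x\big(\Phi_1(w)\big)+\pa_y\big(\Phi_2(w)\big)+\pa_xw\cdot B\pa_yw .
\]
Equality holds almost everywhere for $w=u$. The integral of the right side over a bounded Lipschitz domain depends only on the trace of $w$. Hence $u$ is an entire minimizer.

Its diffuse interface is $I_0=\Omega$, so $K\subset\pa I_0$. By Reifenberg flatness, $K$ lies in the measure theoretic boundary of $\Omega$. Since $\dim_{\mathcal H}(K\cap B_1)>1$, the perimeter of $I_0$ in $B_1$ is infinite. This completes the proof of Theorem \ref{fractal}. \qed

\begin{thebibliography}{99}
\bibitem{AU} Y. Alamri, J. M. Urbano, The two-phase Alt--Phillips problem for quasilinear operators, arXiv:2604.05245.
\bibitem{AF} N. D. Alikakos, G. Fusco, Density estimates for vector minimizers and applications, arXiv:1403.7608.
\bibitem{AGaZ} N. D. Alikakos, D. Gazoulis, A. Zarnescu, Entire minimizers of Allen--Cahn systems with sub-quadratic potentials, arXiv:2106.07274.
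\bibitem{AGZ} N. D. Alikakos, Z. Geng, A. Zarnescu, Asymptotic behavior of the free interface for entire vector minimizers in phase transitions, arXiv:2112.00796.
\bibitem{AP} H. W. Alt, D. Phillips, A free boundary problem for semilinear elliptic equations, J. Reine Angew. Math. 368 (1986), 63--107.
\bibitem{AFP} L. Ambrosio, N. Fusco, D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford Univ. Press, 2000.
\bibitem{ASUW} J. Andersson, H. Shahgholian, N. N. Uraltseva, G. S. Weiss, Equilibrium points of a singular cooperative system with free boundary, Adv. Math. 280 (2015), 743--771.
\bibitem{Ba} S. Baldo, Minimal interface criterion for phase transitions in mixtures of Cahn--Hilliard fluids, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 7 (1990), 67--90.
\bibitem{CC} L. A. Caffarelli, A. C\'ordoba, Uniform convergence of a singular perturbation problem, Comm. Pure Appl. Math. 48 (1995), 1--12.
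\bibitem{DJS} D. De Silva, S. Jeon, H. Shahgholian, The free boundary for a superlinear system, arXiv:2506.01607.
\bibitem{DYY} L. Du, C. Yang, J. Yang, A minimization problem for a cooperative system with a degenerate Bernoulli weight, arXiv:2609.25544.
\bibitem{EE} N. Edelen, M. Engelstein, Quantitative stratification for some free-boundary problems, Trans. Amer. Math. Soc. 371 (2019), 2043--2072.
\bibitem{FSW} M. Fotouhi, H. Shahgholian, G. S. Weiss, A free boundary problem for an elliptic system, J. Differential Equations 284 (2021), 126--155.
\bibitem{Gi} M. Giaquinta, \emph{Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems}, Princeton Univ. Press, 1983.
\bibitem{Gu} M. G\"unther, Isometric embeddings of Riemannian manifolds, in Proceedings of the International Congress of Mathematicians (Kyoto, 1990), 1137--1143.
\bibitem{HS} R. Hardt, L. Simon, Nodal sets for solutions of elliptic equations, J. Differential Geom. 30 (1989), 505--522.
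\bibitem{Ma} F. Maggi, \emph{Sets of Finite Perimeter and Geometric Variational Problems}, Cambridge Univ. Press, 2012.
\bibitem{Mi} M. Mi\'skiewicz, Discrete Reifenberg-type theorem, Ann. Acad. Sci. Fenn. Math. 43 (2018), 3--19.
\bibitem{NV} A. Naber, D. Valtorta, Rectifiable-Reifenberg and the regularity of stationary and minimizing harmonic maps, Ann. of Math. 185 (2017), 131--227.
\bibitem{Na} J. Nash, The imbedding problem for Riemannian manifolds, Ann. of Math. 63 (1956), 20--63.
\bibitem{Ph} D. Phillips, Hausdorff measure estimates of a free boundary for a minimum problem, Comm. Partial Differential Equations 8 (1983), 1409--1454.
\bibitem{We} G. S. Weiss, Partial regularity for a minimum problem with free boundary, J. Geom. Anal. 9 (1999), 317--326.
\end{thebibliography}
\end{document}
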